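\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[round,authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sg}{sg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Invasion graphs in random environments: when the signs of invasion
rates guarantee coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofbauer and Schreiber proved that a deterministic community is permanent if
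its invasion graph is acyclic and every subcommunity can be invaded. For
random environments the known general criterion is quantitative: it needs one
system of weights that works for all subcommunities at once. We prove the
invasion graph theorem for Markov models with any number of species and with
noise of any strength, degenerate or not. We also allow cycles. The signs of
the invasion rates group the subcommunities into blocks, and a model is
stochastically persistent if no boundary block carries a saturated invariant
measure. This determines exactly when signs guarantee coexistence: all models
with a given table of signs are persistent if and only if every boundary block
has a common invader. For nondegenerate diffusions with nonzero rates and an
acyclic graph we classify the long-term behaviour in every dimension. Finally,
we give Lotka--Volterra sign patterns of every size that are qualitatively
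permanent and remain persistent under noise.
\end{abstract}

\section{Introduction}

Consider $n$ species in a random environment, with densities obeying
\begin{equation}\label{eq:model}
  X_{t+1,i}=X_{t,i}\exp g_i(Z_{t+1}),\qquad i\in[n]=\{1,\dots,n\}.
\end{equation}
Here $Z_t=(X_t,Y_t)$ is a Markov chain with kernel $P$ on a closed set
$E\subseteq\R^n_{\ge0}\times\R^m$, and $g:E\to\R^n$ is continuous. The variable
$Y_t$ may record the environment, the structure of the populations and the
noise of the last step. We write $|\cdot|$ for the maximum norm, and call
\eqref{eq:model} a \emph{model} if
\begin{itemize}[leftmargin=3.2em]
\item[(H1)] $P$ maps bounded continuous functions to continuous functions, and
\item[(H2)] $P(e^{\gamma|g|}W)\le\rho W+b$ for some $\gamma,b>0$, $0<\rho<1$
  and some continuous $W:E\to[1,\infty)$ with compact sublevel sets.
\end{itemize}
(H2) is a drift condition of the kind used by \citet{hnc}, and it is automatic
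for compact $E$. Deterministic maps are included, and so are differential
equations and diffusions observed at integer times
(Proposition~\ref{prop:embed}).

For $S\subseteq[n]$ let $E_S$ be the set of states in which exactly the species
of $S$ are present, and let $\Pi_T=\frac1T\sum_{t=1}^T\delta_{Z_t}$. The model
is \emph{stochastically persistent} if for each $\varepsilon>0$ there is
$\delta>0$ such that, for all $z\in E_{[n]}$,
\begin{equation}\label{eq:pers}
  \limsup_{t\to\infty}\PP_z\bigl(\min_iX_{t,i}\le\delta\bigr)\le\varepsilon,
  \qquad
  \limsup_{T\to\infty}\Pi_T\bigl(\min_ix_i\le\delta\bigr)\le\varepsilon
  \quad\PP_z\text{-a.s.}
\end{equation}

Let $\M(S)$ be the set of invariant probability measures with $\mu(E_S)=1$. If
it is nonempty, $S$ is a \emph{community}, and a \emph{proper} one if
$S\ne[n]$. For a family $\cD$ of communities, $E_\cD$ is the union of their
sets $E_S$, and $\M(\cD)$ is the set of invariant probability measures that it
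carries. The \emph{invasion rates} of an invariant measure are
$\lambda_j(\mu)=\int g_j\,d\mu$. They vanish for resident species. The measure
is \emph{saturated} if no rate is positive, and $j$ is an \emph{invader} of $S$
if $\lambda_j>0$ on $\M(S)$. The model has \emph{definite signs} if $\lambda_j$
has one strict sign on $\M(S)$ whenever $j\notin S$. The list of its proper
communities with these signs is then its \emph{sign table}.

For two families of communities we write $\cD\to\cD'$ if, for each species $j$
that occurs in a member of $\cD\cup\cD'$,
\begin{equation}\label{eq:edge}
  \lambda_j(\mu)\ge0\ \text{ for some }\mu\in\M(\cD),\qquad
  \lambda_j(\mu')\le0\ \text{ for some }\mu'\in\M(\cD').
\end{equation}
The \emph{invasion graph} has the proper communities as vertices, with an edge
from $S$ to $S'\ne S$ if $\{S\}\to\{S'\}$. With definite signs this says that
the species gained can invade $S$ and the species lost cannot invade $S'$.

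\begin{theorem}[\citealp{hs}, Thm.~1]\label{thm:hs}
Let $\dot x_i=x_if_i(x,y)$, $\dot y=h(x,y)$ be a locally Lipschitz, dissipative
system with definite signs. If its invasion graph is acyclic and every proper
community has an invader, then it is robustly permanent.
\end{theorem}

This theorem justifies the use of invasion rates as a test of coexistence
\citep{spaak}. It is also the route to the sufficient conditions for
qualitative permanence announced by \citet{bh}, whose five-species
counterexample to the conjecture of \citet{hks} comes from a cycle of
invasions. It leaves two questions open.

The first concerns random environments. There the general criterion, which goes
back to \citet{hofbauer81}, asks for weights $p\gg0$ with
$p\cdot\lambda(\mu)>0$ for all invariant $\mu$ on the boundary
\citep{sba,hn,benaim,bs,hnc}. For flows the weights may be chosen separately on
each set of a Morse decomposition \citep{schreiber00,gh}, and this is how
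Theorem~\ref{thm:hs} is proved. That argument does not apply to noise that can
carry the state across a whole face. \citet{rs} state as an open problem to
determine when one invader for each community suffices for stochastic
persistence. \citet{hns} solved it for nondegenerate diffusions with at most
three species.

The second question is the one that \citet{hs} set out to study: which sign
tables guarantee coexistence? Theorem~\ref{thm:hs} gives only a sufficient
condition.

We answer both. The \emph{blocks} of a model are the families of communities
generated by two rules.
\begin{itemize}[leftmargin=3.2em]
\item[(B1)] A single community is a block.
\item[(B2)] Let $\cD_1,\dots,\cD_q,\cD_{q+1}=\cD_1$ be blocks such that, for
  each $p$, either $\cD_p\to\cD_{p+1}$ or $\cD_p\cap\cD_{p+1}\ne\emptyset$.
  Then their union is a block.
\end{itemize}
A \emph{boundary block} is one whose members are all proper.

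\begin{theorem}\label{thm:main}
Every model has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $z\in E_{[n]}$. Almost surely the measures $\Pi_T$ are tight, and
  there is a (random) block $\cC$ such that all their limit points are
  saturated measures in $\M(\cC)$.
\item If no boundary block carries a saturated invariant measure, then the
  model is stochastically persistent. Moreover, \eqref{eq:pers} holds with
  $\varepsilon=C\delta^\theta$ for some $C,\theta>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:acyclic}
If the invasion graph of a model is acyclic and every proper community has an
invader, then the model is stochastically persistent.
\end{corollary}

\begin{proof}
Without a cycle, (B2) cannot merge single proper communities. So the boundary
blocks are singletons, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

With definite signs, the boundary blocks can be read off from the sign table.

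\begin{theorem}\label{thm:signs}
For the sign table of a model with definite signs, the following are
equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every model with this sign table is stochastically persistent.
\item For each boundary block, some species is an invader of all its members.
\end{enumerate}
\end{theorem}

In \S\ref{sec:appl} we apply these results to diffusions
(Theorem~\ref{thm:diff}) and to qualitative permanence (Theorem~\ref{thm:hub}).

\paragraph{The ecology.} A block is a set of communities through which the
system may keep turning over. Seen from outside it acts like one community,
made up of all the species that take part. It can therefore lie on a larger
cycle of invasions, which is why (B2) is iterated. Turnover is harmless if some
outside species gains at every stage of it. If there is no such species, the
signs do not guarantee coexistence.

\paragraph{Method.} We observe a path for a long time $T$, and divide both time
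and the log densities by $T$. This is the fluid scaling of queueing theory
\citep{rybko,dai}, combined with averaging as in \citet{kurtz}. The same
logarithmic scale is used for selective sweeps by \citet{dm}. In the limit the
densities are distributed at each instant according to an invariant measure.

The difficulty is that this measure might mix communities from different
blocks. The limit does not see excursions towards the boundary that are deep
but of depth $o(T)$, and a mixture can be saturated although none of its parts
is. The weights criterion assumes that such mixtures are unsaturated. We show
that they do not occur. The key step, Lemma~\ref{lem:escape}, selects a time
from which the path is typical on all scales at once. It then rescales again at
the first scale on which the excursion becomes shallow. On that scale some
species is absent at each instant, so we can use induction on the number of
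species.

\paragraph{Remarks on the scope.}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:main} needs neither irreducibility nor small noise.
  Rates may vanish, and a community may carry measures with different signs.
\item Part (b) contains the weights criterion, which excludes all saturated
  measures on the boundary. It is strictly stronger, even for Lotka--Volterra
  diffusions (\S\ref{sec:appl}).
\item Blocks can be larger than strong components of the invasion graph. A
  rock--paper--scissors cycle and the three-species community inside it form a
  block, although no edge joins them.
\item The nonpersistent models for Theorem~\ref{thm:signs} use an auxiliary
  variable. In a narrower class, such as Lotka--Volterra systems, further sign
  tables may guarantee persistence. We do not characterise the qualitatively
  permanent interaction patterns.
\end{enumerate}

\section{Preliminaries}

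\paragraph{Invariant measures.} Put $b_*=b/(1-\rho)$. By (H2),
$P^tW\le\rho^tW+b_*$. Truncating $W$ shows that every invariant $\mu$ has
$\mu(W)\le b_*$, and then $\mu(e^{\gamma|g|}W)\le b_*$. So the invariant
measures form a weakly compact set, on which $\lambda$ is continuous. Let
$\Lambda$ be a bound for $|\lambda|$.

Each $E_S$ is invariant, so every invariant measure is a mixture of measures
from the sets $\M(S)$. If $\mu\in\M(S)$ and $i\in S$, then
$\frac1T\sum_{t=1}^Tg_i(Z_t)=\frac1T\log(X_{T,i}/X_{0,i})$ tends to $0$ in
probability under the stationary law. Hence $\lambda_i(\mu)=0$.

A family $\cD$ is \emph{tight} if, for each $\varepsilon>0$, some compact
subset of $E_\cD$ has mass at least $1-\varepsilon$ for all $\mu\in\M(\cD)$.
Then $\M(\cD)$ is compact. A union of tight families is tight.

\paragraph{Classes.} Let $\cS$ be a set of communities. Its \emph{classes} are
the maximal blocks contained in it. They partition $\cS$. For distinct classes
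write $\cC\prec\cC'$ if $\cD\to\cD'$ for some blocks $\cD\subseteq\cC$ and
$\cD'\subseteq\cC'$. By (B2) and maximality, $\prec$ has no cycle. For
$K\subseteq[n]$, let $\cS_K$ be the set of communities $S\subseteq K$, and let
$\cS_K^-=\cS_K\setminus\{K\}$.

\paragraph{Regular windows.} A \emph{path} is a sequence $(z_t)_{t\ge0}$ in $E$
that satisfies \eqref{eq:model}. Fix a dense sequence $(\varphi_j)$ in the unit
ball of $C_0(E)$. With constants $M_l$ and $m_l$ chosen below, put
\[
  e_l(t)=(1+|g(z_t)|)\one_{\{W(z_t)>M_l\}}
  +\sum_{j\le l}\Bigl|\frac1{m_l}\sum_{s=t}^{t+m_l-1}
   \bigl(\varphi_j(z_{s+1})-P\varphi_j(z_s)\bigr)\Bigr|,
  \qquad \Phi_L=\sum_{l\le L}2^le_l .
\]
A \emph{window} is an integer interval $(a,a+T]$ on a path. A sequence of
windows $(a_k,a_k+T_k]$, possibly on different paths, is \emph{regular} if
$T_k\to\infty$ and
\[
  \sup_L\,\limsup_{k\to\infty}\frac1{T_k}\sum_{a_k<t\le a_k+T_k}\Phi_L(t)<\infty .
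\]
Since $\Phi_L$ increases with $L$, this holds exactly when the averages of
$\Phi_{L_k}$ are bounded for some $L_k\to\infty$. Note that
$|g(z_t)|\le G_0+\Phi_L(t)$, where $G_0$ bounds $|g|$ on $\{W\le M_1\}$.

\begin{lemma}\label{lem:prob}
The constants $M_l,m_l$ can be chosen so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item From every initial state, the windows $(0,T]$, $T\ge1$, are almost surely
  regular.
\item Let $\mathcal B_T$, $T\ge1$, be events such that no sequence of windows
  $(0,T_k]$ on paths from $\mathcal B_{T_k}$ is regular. Then there are $C,c>0$
  with $\PP_z(\mathcal B_T)\le CW(z)e^{-cT}$ for all $z$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We arrange that
\begin{equation}\label{eq:ld}
  \PP_z\Bigl(\sum_{t=1}^Te_l(t)>4^{-l}T\Bigr)\le C_lW(z)e^{-c_lT}.
\end{equation}
It suffices to treat each of the $l+1$ terms of $e_l$, with
$\delta=4^{-l}/(l+1)$ in place of $4^{-l}$.

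Let $u=(1+|g|)\one_{\{W>M\}}$. Choose $0<\theta\le\gamma$ with
$\rho'=e^\theta\rho<1$, and put $b'=e^\theta b$. Choose $R$ with
$b'/(\rho'R)\le\theta\delta/2$, and then $M=M_l$ with $(1+R/M)\rho'\le1$. Then
\[
  P\bigl(e^{\theta u}(W+R)\bigr)\le R+(1+R/M)(\rho'W+b')
  \le e^{\theta\delta/2}(W+R).
\]
Iteration and Markov's inequality give
$\PP_z(\sum_{t=1}^Tu(Z_t)>\delta T)\le(W(z)+R)e^{-\theta\delta T/2}$.

Each of the other terms lies in $[0,2]$ and is known at time $t+m_l$. Its
conditional mean at time $t$ is at most $m_l^{-1/2}$, which we make smaller
than $\delta/2$. The Azuma--Hoeffding inequality, applied to each residue class
of $t$ modulo $m_l$, completes the proof of \eqref{eq:ld}.

So for fixed $L$ the average of $\Phi_L$ over $(0,T]$ exceeds $1$ with
probability at most $CW(z)e^{-cT}$. Borel--Cantelli gives (a). In (b) there is
an $L$ such that this average exceeds $1$ on all of $\mathcal B_T$ whenever
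$T\ge L$. Otherwise the exceptions for $L=1,2,\dots$ would form a regular
sequence.
\end{proof}

\begin{lemma}\label{lem:limit}
Every regular sequence has a subsequence along which
\[
  \frac1{T_k}\sum_{t=1}^{T_k}\delta_{(t/T_k,\,z_{a_k+t})}\to ds\,\mu_s(dz),
  \qquad
  -\frac1{T_k}\log x_{a_k+\lfloor sT_k\rfloor,i}\to\ell_i(s)\in[0,\infty],
\]
weakly on $[0,1]\times E$ and uniformly on $[0,1]$, respectively. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\mu_s$ is an invariant probability measure for almost every $s$;
\item either $\ell_i\equiv\infty$, or $\ell_i$ is Lipschitz and
  $\dot\ell_i=-\lambda_i(\mu_s)$ almost everywhere;
\item $\mu_s(x_i>0)=0$ for almost every $s$ with $\ell_i(s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The averages of $e_l$ have upper limit $O(2^{-l})$. By the first term of $e_l$,
the occupation measures are tight and $g$ is uniformly integrable. So a
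subsequence converges, and along it the increments of the rescaled log
densities converge uniformly to the integrals of $-\lambda_i(\mu_s)$. We may
assume that their initial values converge in $[-\infty,\infty]$. On an interval
where $\ell_i<0$ the density would tend to infinity, against tightness. On an
interval where $\ell_i>0$ it tends to $0$. This proves (b) and (c).

Sum $\varphi_j(z_{t+1})-P\varphi_j(z_t)$ over the times corresponding to an
interval $I\subseteq[0,1]$, and divide by $T_k$. By (H1) this tends to
$\int_I\mu_s(\varphi_j-P\varphi_j)\,ds$. For $l\ge j$ its modulus is at most
the average of $e_l$ plus $O(m_l/T_k)$. So the integral vanishes for all $I$
and $j$, which gives (a).
\end{proof}

\paragraph{Limits.} We call $(\mu_s,\ell)$ a \emph{limit}, and put
$\bar\mu=\int_0^1\mu_s\,ds$. Its restriction to a subinterval is again a limit,
after time and $\ell$ are rescaled by the same factor. It is a
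\emph{$K$-limit} if $\ell_j>0$ on $[0,1]$ for all $j\notin K$. We write
$\ell_K=(\ell_i)_{i\in K}$.

A limit \emph{follows} $\cS$ on an interval $I$ if $I$ splits into consecutive
intervals $I_1,\dots,I_q$ of positive length, and there are classes
$\cC_1\prec\dots\prec\cC_q$ of $\cS$ with $\mu_s\in\M(\cC_p)$ for almost every
$s\in I_p$. It then also follows every larger set of communities. Since $\prec$
has no cycle, $q\le2^n$. Hence a limit that follows $\cS$ near each point of
$I$ follows $\cS$ on $I$, even if $I$ is not compact.

\section{Two lemmas on limits}

\begin{lemma}[Itinerary lemma]\label{lem:itin}
For each $K\subseteq[n]$, every $K$-limit follows $\cS_K$ on $[0,1]$, and every
class of $\cS_K$ is tight.
\end{lemma}

The proof is by induction on $K$. If the lemma holds for all proper subsets of
$K$, then
\begin{equation}\label{eq:ind}
  \begin{gathered}
  \text{every class of $\cS_K^-$ is tight, and}\\
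  \text{every $K$-limit follows $\cS_K^-$ on each interval where $\ell_K\ne0$.}
  \end{gathered}
\end{equation}
Indeed, a class of $\cS_K^-$ is a union of classes of sets $\cS_{K'}$ with
$K'\subsetneq K$. Also, near a time with $\ell_j>0$, a $K$-limit is a
$(K\setminus\{j\})$-limit. What remains is the zero set of $\ell_K$, and the
next lemma controls it.

\begin{lemma}[Escape lemma]\label{lem:escape}
Assume \eqref{eq:ind}. Let $\cH$ be a union of classes of $\cS_K^-$, and
consider a $K$-limit with $\bar\mu(E_\cH)>0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\cH$ contains the $\prec$-successors of its classes, and
  that $\min_{j\in K}\lambda_j<0$ on $\M(\cC)$ for each class
  $\cC\subseteq\cH$. Then $\ell_K(1)\ne0$.
\item Suppose that $\cH$ contains the $\prec$-predecessors of its classes, and
  that $\max_{j\in K}\lambda_j>0$ on $\M(\cC)$ for each class
  $\cC\subseteq\cH$. Then $\ell_K(0)\ne0$.
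\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) in four steps. Let
$d(z)=\max_{i\in K}(-\log x_i)_+\in[0,\infty]$ be the depth of a state, and let
$(a_k,a_k+T_k]$ be the windows that define the limit.
\begin{enumerate}[label=\arabic*.]
\item \emph{A limit that stays in $\cH$ ends deep.} By compactness,
  $\min_{j\in K}\lambda_j\le-c<0$ on $\M(\cC)$ for all classes
  $\cC\subseteq\cH$. Suppose that some limit has $\mu_s\in\M(\cC)$ on $[u,v]$.
  The mean of these measures is in $\M(\cC)$, so some coordinate of $\ell_K$
  increases by at least $c(v-u)$. Hence
  \[
    c(v-u)\le|\ell_K(v)|,\qquad|\ell_K(u)|\le(1+\Lambda/c)|\ell_K(v)|.
  \]
  Put $2\kappa=c\,2^{-n}(1+\Lambda/c)^{-2^n}$. Working backwards through at
  most $2^n$ pieces gives
  \begin{equation}\label{eq:deep}
    |\ell_K(v)|\ge2\kappa(v-u)\quad
    \text{for every limit that follows $\cH$ on $(u,v)$.}
  \end{equation}

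\item \emph{An observable for $\cH$.} Choose a compact $Q\subseteq E_\cH$ and
  $\beta>0$ with $\bar\mu(Q)>3\beta$. By tightness, some compact set $Q'$
  disjoint from $E_\cH$ has mass at least $1-\beta/2$ for every measure of
  every class of $\cS_K^-$ outside $\cH$. Let $\chi:E\to[0,1]$ be continuous,
  equal to $1$ on $Q$ and to $0$ on $Q'$. All those measures have
  $\mu(\chi)\le\beta/2$.

  For fixed $R$ the function $\chi\one_{\{d>R\}}$ is lower semicontinuous. It
  equals $1$ on $Q$, where $d=\infty$. So there are $R_k\to\infty$ such that
  the average of $\chi\one_{\{d>R_k\}}$ over the $k$th window is eventually at
  least $3\beta$.

\item \emph{A time that is typical on all scales.} Choose $L_k\to\infty$ and
  $\varepsilon>0$ such that the averages of $\varepsilon\Phi_{L_k}$ are at most
  $\beta$. The sequence
  \[
    \xi(t)=\chi(z_t)\one_{\{d(z_t)>R_k\}}-\varepsilon\Phi_{L_k}(t)-\beta
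  \]
  is at most $1$, and its average is at least $\beta$. As in the lemma of
  \citet{pliss}, let $t_k\in[a_k,a_k+T_k]$ minimise
  $\sum_{a_k<t\le t_k}\xi(t)$. The remaining length $T_k'=a_k+T_k-t_k$ is at
  least $\beta T_k$, and $\xi$ has a nonnegative sum over $(t_k,t_k+u]$ for
  every $1\le u\le T_k'$. On each of these windows, therefore,
  \begin{equation}\label{eq:pliss}
    \text{the average of $\chi$ is at least $\beta$, and that of $\Phi_{L_k}$
    is at most $1/\varepsilon$.}
  \end{equation}
  The case $u=1$ also gives $d(z_{t_k+1})>R_k$.

\item \emph{Rescaling.} Suppose that $\ell_K(1)=0$. For large $k$ there is then
  a least $u_k\in[1,T_k']$ with $d(z_{t_k+u_k})\le\kappa u_k$. In one step the
  depth changes by at most $|g|\le G_0+\Phi_{L_k}$. So
  $R_k\le(\kappa+G_0+1/\varepsilon)u_k$, and $u_k\to\infty$. By
  \eqref{eq:pliss} the windows $(t_k,t_k+u_k]$ are regular.

  Let $(\tilde\mu_s,\tilde\ell)$ be a limit of them. It is a $K$-limit, because
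  $u_k\le T_k$. The choice of $u_k$ gives
  \[
    |\tilde\ell_K(s)|\ge\kappa s\quad(0\le s\le1),\qquad
    |\tilde\ell_K(1)|=\kappa .
  \]
  By \eqref{eq:ind} it follows $\cS_K^-$ on $(0,1]$. By \eqref{eq:pliss},
  $\int_0^s\tilde\mu_v(\chi)\,dv\ge\beta s$ for all $s$. So its first class
  lies in $\cH$, by Step~2, and then all its classes do. Now \eqref{eq:deep}
  gives $|\tilde\ell_K(1)|\ge2\kappa$, a contradiction.
\end{enumerate}
For (b), reverse the order of the times. Step~1 then gives
$|\ell_K(u)|\ge2\kappa(v-u)$ in \eqref{eq:deep}. In Step~3 let $t_k$ maximise
the partial sum, and use the windows $(t_k-u,t_k]$. In Step~4 take the least
$u_k$ with $d(z_{t_k-u_k})\le\kappa u_k$. The last class of the new limit lies
in $\cH$, and hence so do all earlier ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:itin}]
For $K=\emptyset$ the claims follow from Lemma~\ref{lem:limit}(c) and the fact
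that $E_\emptyset$ is closed. Let $K\ne\emptyset$, and assume \eqref{eq:ind}.
\begin{enumerate}[label=\arabic*.]
\item \emph{Sources and sinks.} Order the classes of $\cS_K$ linearly,
  compatibly with $\prec$. Call a class $\cC$ a \emph{source} if each
  $\lambda_j$, $j\in K$, is nonnegative somewhere on $\M(\cC)$. Call it a
  \emph{sink} if each is nonpositive somewhere on $\M(\cC)$. By
  \eqref{eq:edge}, $\cC\prec\cC'$ for every source $\cC$ and every sink
  $\cC'\ne\cC$.

  Let $\cC_0$ be the last source. Let $\cH^+$ be the union of the later classes
  and $\cH^-$ that of the earlier ones. If there is no source, all classes go
  into $\cH^+$. No class in $\cH^+$ is a source, and no class in $\cH^-$ is a
  sink. If $K$ is a community, its class is both a source and a sink, so it is
  $\cC_0$. Thus $\cH^+$ and $\cH^-$ are unions of classes of $\cS_K^-$. They
  satisfy the hypotheses of Lemma~\ref{lem:escape}(a) and (b), respectively.

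\item \emph{The itinerary.} Take a $K$-limit. By \eqref{eq:ind} we may assume
  that $\ell_K$ has zeros. Let $u$ be the first and $v$ the last. The limit
  follows $\cS_K$ on $[0,u)$ and on $(v,1]$. If $u<v$, apply
  Lemma~\ref{lem:escape} on $[u,v]$. It shows that $\mu_s$ gives no mass to
  $E_{\cH^+}$ or $E_{\cH^-}$, so $\mu_s\in\M(\cC_0)$ for almost every
  $s\in[u,v]$.

  Suppose that the class changes at $u$ or at $v$. Each $\ell_j$, $j\in K$, is
  nonnegative and vanishes there. By Lemma~\ref{lem:limit}(b), the class on the
  left is a source and the class on the right is a sink. So they are related by
  $\prec$.

\item \emph{Tightness.} By \eqref{eq:ind} and the ergodic decomposition, we need
  only show that the ergodic measures in $\M(K)$, if there are any, are
  uniformly tight in $E_{\cC_0}$. Let $\nu_k$ be such measures, with
  $\nu_k\to\nu$. For almost every path of the stationary chain of $\nu_k$ we
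  have $\Pi_T\to\nu_k$ and $t^{-1}\log x_{t,i}\to0$ for $i\in K$. By
  \eqref{eq:ld}, the averages of $\Phi_k$ on it are eventually at most $1$.

  Long enough windows on such paths form a regular sequence. Its limits have
  $\bar\mu=\nu$, $\ell_K\equiv0$ and $\ell_j\equiv\infty$ for $j\notin K$. By
  Step~2, $\nu(E_{\cC_0})=1$. So the closure of these ergodic measures is a
  compact set of measures on $E_{\cC_0}$. This space is a $G_\delta$ subset of
  $E$, hence Polish, and Prokhorov's theorem gives tightness.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:drain}
Suppose that $\max_{j\in K}\lambda_j>0$ on $\M(\cC)$ for every class $\cC$ of
$\cS_K^-$. Then there is $\kappa>0$ such that every $K$-limit has
$\ell_K(s)=0$ for all $s\ge|\ell_K(0)|/(2\kappa)$, and $\mu_s\in\M(K)$ for
almost all such $s$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:escape}(b) with $\cH=\cS_K^-$. By \eqref{eq:ind} and the
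reversed form of \eqref{eq:deep}, $\ell_K$ cannot stay nonzero beyond time
$|\ell_K(0)|/(2\kappa)$. After a zero the lemma gives $\mu_s\in\M(K)$, and so
$\dot\ell_K=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{(a) One block.} Fix a path from $z\in E_{[n]}$ whose windows $(0,T]$
are regular; by Lemma~\ref{lem:prob}(a), almost every path is of this kind. We
consider limits of windows $(0,T_k]$ on this path. They all have $\ell(0)=0$.
The measures $\Pi_T$ are tight, and each limit point equals $\bar\mu$ for some
limit. It is saturated, because $\lambda(\bar\mu)=-\ell(1)\le0$.

Number the classes of $\cS_{[n]}$ as $\cC_1,\cC_2,\dots$, compatibly with
$\prec$. By Lemma~\ref{lem:itin}, the index is nondecreasing along every limit.
Let $p$ be the largest index that occurs in any limit. By tightness and
Tietze's theorem there is a bounded continuous $\chi$ with
$|\mu(\chi)-i|\le\frac14$ for all $i$ and all $\mu\in\M(\cC_i)$. Let $\psi(T)$
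be the average of $\chi$ over $(T,2T]$.

For large $T$, the inequality $\psi(T)\ge p-\frac12$ implies
$\psi(2T)\ge p-\frac12$. Indeed, in a limit of windows $(0,4T]$ with
$\psi(T)\ge p-\frac12$, the class $\cC_p$ occurs during $[\frac14,\frac12]$,
and so it fills $[\frac12,1]$. Since $\cC_p$ occurs in some limit, the same
argument gives arbitrarily large $T_0$ with $\psi(T_0)\ge p-\frac12$. For such
a $T_0$ we get $\psi(2^iT_0)\ge p-\frac12$ for all $i$.

For fixed $s>0$ and large $k$, the interval $(sT_k/4,sT_k]$ contains one of the
windows $(2^iT_0,2^{i+1}T_0]$. So no limit can begin with a class of index less
than $p$. Hence $\bar\mu\in\M(\cC_p)$ for every limit.

\paragraph{(b) Persistence.} Corollary~\ref{cor:drain} applies with $K=[n]$.
Let $d(z)=\max_i(-\log x_i)_+$. Every limit with $|\ell(0)|\le\kappa$ has
$\ell(1)=0$. So Lemma~\ref{lem:prob}(b) gives
\begin{equation}\label{eq:step}
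  \PP_z\bigl(d(Z_T)>\kappa T/3\bigr)\le CW(z)e^{-cT}
  \qquad\text{whenever }d(z)\le\kappa T .
\end{equation}

Fix $z\in E_{[n]}$ and an integer $u\ge1$, and let $t$ be large. Put $t_0=t$
and $t_q=\lfloor t_{q-1}/2\rfloor$, stopping at $t_p\in[u,2u)$. Split $(0,t]$
into consecutive stages of lengths $T_q=t_{q-1}-t_q$ for $q\le p$, and
$T_{p+1}=t_p$. Then
\[
  T_1\ge t/2,\qquad 2^{p-q}u\le T_q\le3T_{q+1}\quad(q\le p).
\]
For large $t$ we have $d(z)\le\kappa T_1$. If stage $q$ ends at depth at most
$\kappa T_q/3$, then \eqref{eq:step} applies to stage $q+1$. If all stages end
in this way, then $d(Z_t)\le\kappa u$. The first stage fails with probability
tending to $0$. The others start at times $t'\ge t/2$, at which
$\EE_zW(Z_{t'})\le b_*+o(1)$. Summing \eqref{eq:step} over them gives
\begin{equation}\label{eq:tail}
  \limsup_{t\to\infty}\PP_z\bigl(d(Z_t)>\kappa u\bigr)\le C'e^{-cu},
\end{equation}
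with $C'$ independent of $z$ and $u$. This is the first bound in
\eqref{eq:pers}, with $\theta=c/\kappa$.

Integrating \eqref{eq:tail} and using Fatou's lemma, we get
$\mu(d>\kappa u)\le C'e^{-cu}$ for all $\mu\in\M([n])$. The limits in part (a)
have $\ell(0)=0$. By Corollary~\ref{cor:drain}, all limit points of $\Pi_T$
therefore lie in $\M([n])$. The set $\{\min_ix_i\le\delta\}$ is closed, so the
second bound in \eqref{eq:pers} follows.\hfill$\square$

\section{Proof of Theorem~\ref{thm:signs}}

A block with a common invader carries no saturated measure. So (b) implies (a),
by Theorem~\ref{thm:main}. For the converse we build a path that wanders
through a given block. Let $\sg_j(S)$ be the sign in the table, with
$\sg_j(S)=0$ for $j\in S$.

\paragraph{(a) Schedules.} A \emph{schedule} on an interval is a locally
constant map $s\mapsto S(s)$ into the proper communities, defined outside a
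closed countable set. It is \emph{admissible} if there is $\varepsilon>0$ such
that, for every subinterval $[u,v]$:
\begin{itemize}[leftmargin=3.2em]
\item[(S1)] if $j\in S(u)$, then $\sg_j(S(s))\le0$ on at least a fraction
  $\varepsilon$ of $[u,v]$;
\item[(S2)] if $j\in S(v)$, then $\sg_j(S(s))\ge0$ on at least a fraction
  $\varepsilon$ of $[u,v]$;
\item[(S3)] $S$ is constant on a subinterval of $[u,v]$ of length
  $\varepsilon(v-u)$.
\end{itemize}
On a compact interval it is enough to check admissibility near each point. A
\emph{tour} of $\cD$ is a schedule on $\R$ of period $1$ that takes exactly the
values in $\cD$ and is admissible on bounded intervals.

A tour gives an \emph{outgoing spiral} $s\mapsto S(\log_2s)$ on $(0,\infty)$
and an \emph{incoming spiral} $s\mapsto S(-\log_2|s|)$ on $(-\infty,0)$. Both
are admissible. For the outgoing one, if $v\le2u$ then the logarithm distorts
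proportions in $[u,v]$ by a factor of at most $2$. Otherwise $[u,v]$ contains
$[v/2,v]$, on which a full period is run. The incoming case is symmetric. For
the same reason, every member of $\cD$ occupies at least a fixed fraction of
every interval that has $0$ as an endpoint.

\paragraph{(b) Every boundary block has a tour.} A singleton has a constant
tour. Let $\cD_1,\dots,\cD_q$ be as in (B2), each with a tour. Run through
these tours in cyclic order, each for at least one period, and join them as
follows.
\begin{itemize}
\item If $\cD_p$ and $\cD_{p+1}$ share a member $S$, leave the first tour and
  enter the second inside intervals on which they equal $S$.
\item Otherwise $\cD_p\to\cD_{p+1}$. End the first tour with its incoming
  spiral on $[-1,0)$, and begin the second with its outgoing spiral on $(0,1]$.
\end{itemize}
Admissibility needs checking only at a junction of the second kind, for
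$u\le0\le v$. Let $j\in S(u)$. Then (S1) holds on $[u,0]$. By \eqref{eq:edge},
some member of $\cD_{p+1}$ has $\sg_j\le0$, and it occupies a fixed fraction of
$[0,v]$. This gives (S1) on $[u,v]$, and (S2) is symmetric. For (S3) use the
longer of the two parts. Repeating the whole round, rescaled to length $1$,
gives a tour of the union.

\paragraph{(c) Log densities.} Let $\cD$ be a boundary block without a common
invader, and let $S(s)$ be its outgoing spiral. Take $\varepsilon$ so small
that every member also occupies a fraction $\varepsilon$ of each interval
$(0,s)$. Put $M=1/\varepsilon$.

Fix $j$, and set $\ell_j=0$ on the closure of $\{0\}\cup\{s:j\in S(s)\}$. On a
component $(u,v)$ of the complement put
\[
  \ell_j(s)=\min\bigl\{M\tau^-(u,s)-\tau^+(u,s),\ M\tau^+(s,v)-\tau^-(s,v)\bigr\}.
\]
Here $\tau^\pm$ is the time in the given interval during which $\sg_j(S(\cdot))$
is positive, respectively negative. The second term is omitted if $v=\infty$.
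The first term is nonnegative by (S1) if $u>0$. If $u=0$, then $j$ belongs to
no member of $\cD$, and the term is nonnegative because $j$ is not a common
invader. The second term is nonnegative by (S2).

So $\ell_j$ is nonnegative and $M$-Lipschitz. On an interval where $S(s)=S$, it
vanishes if $j\in S$. If $j\notin S$, then $-\ell_j$ moves there in the
direction $\sg_j(S)$, at speed at least $1$.

\paragraph{(d) The model.} Put $x_{t,j}=\exp(-\lfloor\ell_j(t)\rfloor)$. Give
step $t$ the label $S$ if the schedule equals $S$ on all of $[t-1,t]$, and the
label $*$ otherwise. The \emph{symbol} of the step consists of this label and
the vector $\log x_t-\log x_{t-1}$. There are finitely many symbols. Let $y_t$
be the sequence of symbols from step $t$ on, regarded as a point of a Cantor
set in $\R$, and let $g(y)$ be the vector in the first symbol of $y$. With $y'$
the shifted sequence, the map $(x,y)\mapsto(xe^{g(y')},y')$ is continuous. It
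defines a model on the compact closure $\Omega$ of $\{(x_t,y_t):t\ge1\}$.

Let $\mu$ be an ergodic measure on $\Omega$. By (S3), the first $T$ labels of
every point of $\Omega$ contain a run of at least $\varepsilon T-3$ labels
other than $*$. If $*$ had positive probability, the ergodic theorem would make
all such runs $o(T)$. So $*$ has probability $0$. Adjacent labels other than
$*$ agree, so the label is almost surely one fixed $S\in\cD$. Then $x_i=1$ for
$i\in S$. For $j\notin S$ the rate $\lambda_j(\mu)$ is nonzero, with sign
$\sg_j(S)$, and hence $x_j=0$. Thus $\mu\in\M(S)$, and its signs are those of
the table.

The disjoint union of $\Omega$ and the given model, separated by one more
auxiliary coordinate, is therefore a model with the same sign table. All
species are present at $(x_1,y_1)$. From that state every limit point of
$\Pi_T$ is an invariant measure on $\Omega$, and so is carried by the boundary.
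The model is not stochastically persistent.\hfill$\square$

\section{Diffusions and sign patterns}\label{sec:appl}

Let $f$ and $\sigma$ be locally Lipschitz on $\R^n_{\ge0}$, let $B$ be a
standard Brownian motion, and consider
\begin{equation}\label{eq:sde}
  dX_i=X_i\Bigl(f_i(X)\,dt+\sum_k\sigma_{ik}(X)\,dB_k\Bigr).
\end{equation}
Write $\mathcal L$ for the generator, $q_i=\sum_k\sigma_{ik}^2$ and
$\omega=1+\sum_i(|f_i|+q_i)$. The invasion rates are
$\lambda_i(\mu)=\int(f_i-q_i/2)\,d\mu$. We use the dissipativity condition of
\citet{hn}:
\begin{itemize}[leftmargin=3.2em]
\item[(D)] for some $w\gg0$ and $\gamma_0>0$, the function
  $V=\log(1+w\cdot x)$ satisfies $\mathcal LV\le-\gamma_0\omega$ outside a
  compact set.
\end{itemize}

\begin{proposition}\label{prop:embed}
Under (D), observing \eqref{eq:sde} at integer times gives a model with the
same communities and the same invasion rates. Theorem~\ref{thm:main} and
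Corollary~\ref{cor:acyclic} hold for \eqref{eq:sde} in continuous time.
\end{proposition}

The proof is routine and is given in Appendix~\ref{app:embed}.

\begin{theorem}\label{thm:diff}
Assume (D), and let $\sigma\sigma^\top$ be positive definite everywhere, so
that each community $S$ carries one invariant measure $\mu_S$. Assume that
$\lambda_j(\mu_S)\ne0$ for $j\notin S$, and that the invasion graph is acyclic.
Let $\mathcal U$ be the set of proper communities without an invader, and let
$X(0)\gg0$.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal U=\emptyset$, then $[n]$ is a community, and the law of
  $X(t)$ converges to $\mu_{[n]}$ exponentially fast in total variation.
\item If $\mathcal U\ne\emptyset$, then $[n]$ is not a community. Almost surely
  there is $S\in\mathcal U$ such that the occupation measures converge to
  $\mu_S$ and $t^{-1}\log X_j(t)\to\lambda_j(\mu_S)$ for all $j$. Each
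  $S\in\mathcal U$ occurs with positive probability.
\end{enumerate}
\end{theorem}

\citet{hns} proved this for $n\le3$, where they also settle the cyclic case.
For larger $n$, \citet{hn} obtain these conclusions under additional conditions
on all mixtures of certain boundary measures.

\begin{proof}
We use standard consequences of nondegeneracy \citep[see][]{hn}: on each open
face the time-one chain is irreducible and aperiodic, it reaches every open set
with positive probability, and compact sets are small.

(a) Corollary~\ref{cor:acyclic} shows that $[n]$ is a community. Let $Q$ be a
closed ball in $(0,\infty)^n$ whose interior has positive $\mu_{[n]}$-mass. By
Corollary~\ref{cor:drain} and Lemma~\ref{lem:prob}(b), the chain avoids $Q$
during $(0,T]$ with probability at most $CW(z)e^{-cT}$, provided that
$\kappa T\ge d(z)$. So the return time to the small set $Q$ has an exponential
moment from every state, uniformly on $Q$. This implies geometric convergence
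in total variation \citep[Ch.~15]{mt}. The distance to $\mu_{[n]}$ does not
increase between integer times.

(b) We use induction on $n$. Let $S\in\mathcal U$. Since $S$ is a community,
the theorem for the face of $S$ shows that every community $S'\subsetneq S$ has
an invader in $S$. So Corollary~\ref{cor:drain} applies with $K=S$. Choose
$c_0>0$ with $\lambda_j(\mu_S)\le-c_0$ for $j\notin S$, and let
\[
  O_T=\{z:\ -\log x_i<\varepsilon T\text{ for }i\in S,\quad
  -\log x_j>c_0T/2\text{ for }j\notin S\}.
\]
Take a limit of windows $(0,T]$ on paths that start in $O_T$. As long as all
$\ell_j$ with $j\notin S$ are positive, Corollary~\ref{cor:drain} gives
\[
  \ell_j(s)\ge c_0/2+c_0s-(\Lambda+c_0)\varepsilon/(2\kappa).
\]
For small $\varepsilon$ they therefore stay positive, with $\ell_j(1)>c_0$ and
$\ell_S(1)=0$. By Lemma~\ref{lem:prob}(b),
$\PP_z(Z_T\notin O_{2T})\le CW(z)e^{-cT}$ for $z\in O_T$.

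Choose a bound on $W$ that holds on an open set of interior states of $O_T$ for
each large $T$. Summing the estimate over $T,2T,4T,\dots$ shows that, for large
$T$ and from these states, $Z_{(2^i-1)T}\in O_{2^iT}$ for all $i$ with
probability at least $\frac12$. Hence, from every interior state, with positive
probability $\liminf_tt^{-1}\log X_j(t)<0$ for all $j\notin S$. A stationary
interior process cannot do this, so $[n]$ is not a community.

All blocks are now singletons. By Theorem~\ref{thm:main}(a), the occupation
measures converge almost surely to some $\mu_{S'}$ with $S'\in\mathcal U$. The
identity $\lambda(\bar\mu)=-\ell(1)$ gives the growth rates. On the event just
found we have $S'\subseteq S$. Since $S'$ has no invader, $S'=S$.
\end{proof}

\paragraph{Lotka--Volterra systems.} Let $\sigma$ be any constant matrix,
possibly zero, and consider
\begin{equation}\label{eq:lv}
  d\log X_i=\bigl(r_i+(AX)_i\bigr)\,dt+\sum_k\sigma_{ik}\,dB_k,\qquad a_{ii}<0 .
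\end{equation}
The matrix $A$ is \emph{qualitatively permanent} if, for $\sigma=0$, every
system with its sign pattern and an interior equilibrium is permanent. Draw an
arc from $j$ to $i\ne j$, with the sign of $a_{ij}$, whenever $a_{ij}\ne0$. The
necessary conditions (C1) and (C2) of \citet{hks} together say that each
directed cycle has exactly one negative arc. They are not sufficient for
$n\ge5$ \citep{bh}.

Call a vertex $v$ a \emph{hub} of its strong component if the other vertices of
the component can be split into sets $U$ and $N$ such that:
\begin{enumerate}[label=(\roman*)]
\item there is no arc from $N$ to $U$, and all arcs from $U$ to $N$ are
  negative;
\item every simple path in $U\cup\{v\}$ that starts at $v$, and every simple
  path in $N\cup\{v\}$ that ends at $v$, has only positive arcs.
\end{enumerate}
Under (C1) and (C2), a vertex that lies on all cycles of its component is a
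hub; take for $U$ the vertices that it reaches by positive arcs. If the
positive arcs of a component form a spanning tree directed away from $v$, or
towards $v$, then $v$ is a hub. This covers food chains with arbitrary negative
feedback from higher to lower levels. Components of these kinds may also be
glued at their hubs.

\begin{theorem}\label{thm:hub}
Let $A$ satisfy (C1) and (C2), and let each strong component have a hub. Then
for all $r$ and $\sigma$ the invasion graph of \eqref{eq:lv} is acyclic, and
\eqref{eq:lv} is stochastically persistent if and only if $-A^{-1}r\gg0$. In
particular, $A$ is qualitatively permanent.
\end{theorem}

\begin{proof}
\begin{enumerate}[label=\arabic*.]
\item \emph{Reduction to acyclicity.} The positive arcs form no cycle, so we may
  number the species so that these arcs increase the index. With $w_i=\eta^i$
  and $\eta$ small, $\sum_iw_ix_i(Ax)_i\le-c|x|^2$ on $\R^n_{\ge0}$. This gives
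  (D).

  The matrix $-A$ is a P-matrix, and the deterministic system has a unique
  saturated equilibrium \citep[Lemmas~6.2 and~6.4]{hks}. If $\mu\in\M(S)$ has
  mean $x$, then $\lambda(\mu)=r+Ax$. So $x$ is the unique equilibrium with
  support $S$. Persistence makes $[n]$ a community, and hence forces
  $-A^{-1}r\gg0$. Conversely, an interior equilibrium is the saturated one, so
  every proper community then has an invader. Given acyclicity,
  Corollary~\ref{cor:acyclic} applies. For $\sigma=0$, (D) and \eqref{eq:pers}
  with $\varepsilon<1$ give permanence.

\item \emph{A cycle of equilibria.} Suppose that there is a cycle, and let
  $(x^t)$ be the periodic sequence of its equilibria. Put
  $h_i^t=(r_i+\sum_{j\ne i}a_{ij}x_j^t)/|a_{ii}|$. Then $x_i^t\le(h_i^t)_+$.
  Equality holds if $x_i^t>0$ and, by \eqref{eq:edge}, if $x_i^{t-1}>0$. Hence
  \begin{equation}\label{eq:drop}
    x_i^t<x_i^{t-1}\quad\Longrightarrow\quad
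    x_i^t=(h_i^t)_+\ \text{ and }\ h_i^t<h_i^{t-1}.
  \end{equation}
  Work in a strong component on which $(x^t)$ is not constant, chosen so that
  all species upstream of it are constant. Let $v,U,N$ be as above. A species
  is \emph{low} at time $t$ if its density is then at its minimum over the
  cycle.

\item \emph{If $v$ is low, so is $U$.} Each vertex of $U$ is reached from $v$
  within $U\cup\{v\}$. Say that $u$ \emph{dominates} $i$ if every such path to
  $i$ contains $u$. We claim that if $u$ is low at time $s$, so is every vertex
  that it dominates. Use induction on the number of these vertices, and let $i$
  be the first of them in the numbering that is not low at $s$.

  The tails of the positive arcs into $i$ are dominated by $u$ and precede $i$,
  so they are low at $s$. By (ii), the tails of the negative arcs into $i$ are
  dominated by $i$. Let $t$ be a time at which $x_i$ drops to its minimum. By
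  induction these tails are low at $t$. So $h_i^s\le h_i^t$, and
  \eqref{eq:drop} gives $x_i^s\le x_i^t$, a contradiction.

\item \emph{Nothing decreases.} Let $v$ be low at $t$. Then no species of
  $U\cup\{v\}$ increases from $t-1$ to $t$. We claim that there is no simple
  path to $v$ in $N\cup\{v\}$, even of length $0$, whose first vertex $i$
  decreases at this step and none of whose vertices increases.

  Take a longest such path. By \eqref{eq:drop} there is an arc from some $j$ to
  $i$ that is negative with $j$ increasing, or positive with $j$ decreasing. In
  the first case $j$ lies in $N$ and off the path, which contradicts (ii). In
  the second case $j$ is neither on the path nor in $U$, by (i) and the absence
  of positive cycles. So the path can be extended. This proves the claim.

  Thus $x_v$ never drops to its minimum, so it is constant. By Step~3, so are
  the species of $U$. Now apply the claim to a nonconstant species of $N$
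  nearest to $v$, at a step where it decreases. It follows that $N$ is constant
  too, which contradicts the choice of the component.\qedhere
\end{enumerate}
\end{proof}

\paragraph{An example without weights.} Take
\[
  A=\begin{pmatrix}
  -1&-1&1&0&37\\ 1&-1&0&0&0\\ -1&0&-1&0&0\\ 1&0&0&-1&0\\ 0&0&0&-300&-1
  \end{pmatrix},\qquad r=(1,-2,15,-7,1).
\]
Species~1 lies on all three cycles. With $\eta=34/11103$, the interior
equilibrium is $(7+\eta,\,5+\eta,\,8-\eta,\,\eta,\,1-300\eta)$. So
\eqref{eq:lv} is stochastically persistent for every $\sigma$. The following
boundary equilibria belong to communities, by Theorem~\ref{thm:hub} applied to
their faces.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
equilibrium & $\lambda_2$ & $\lambda_3$ & $\lambda_4$ & $\lambda_5$ & multiplier\\
\midrule
$(1,0,0,0,0)$ & $-1$ & $14$ & $-6$ & $1$ & $7$\\
$(6,4,9,0,0)$ & $0$ & $0$ & $-1$ & $1$ & $220$\\
$(8,0,7,1,0)$ & $6$ & $0$ & $0$ & $-299$ & $1$\\
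$(20,18,0,0,1)$ & $0$ & $-5$ & $13$ & $0$ & $20$\\
\bottomrule
\end{tabular}
\end{center}
With these multipliers the rows add up to $(-1,-2,-2,-72)$, and $\lambda_1=0$
in each. So a mixture of four boundary measures is saturated, and no weights
$p$ exist.

\section{Discussion}

\paragraph{Acyclic food webs.} \citet{spaak} ask which food webs have acyclic
invasion graphs. \citet{bklm} give conditions on the magnitudes, such as
generalised diagonal dominance. Their weak graph uses the same non-strict
inequalities as \eqref{eq:edge}. Theorem~\ref{thm:hub} gives a condition on the
signs alone. Lotka--Volterra diffusions with Volterra--Lyapunov stable matrices
are classified by \citet{ramirez}. Patterns with a hub may contain long
feedback loops of any strength, and so need not be of that kind.

\paragraph{Biological implications.} Invasion rates are usually estimated in
fluctuating environments, and their signs are easier to establish than their
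sizes. Corollary~\ref{cor:acyclic} shows that the invasion graph test is valid
there, provided that the rates are those of the fluctuating system. If the
graph has cycles, Theorem~\ref{thm:main} shows where sizes must be measured:
only in the boundary blocks without a common invader, and in each maximal one
separately.

\paragraph{Open questions.}
\begin{itemize}
\item Which sign tables guarantee persistence among nondegenerate diffusions?
  Noise should make simultaneous invasions unlikely, so some edges may be
  irrelevant there.
\item Which interaction patterns are qualitatively permanent for $n\ge6$? Is
  every such pattern also persistent under noise?
\end{itemize}

\appendix
\section{Proof of Proposition~\ref{prop:embed}}\label{app:embed}

\emph{The hypotheses.} Let
$G_i(t)=\int_0^t(f_i-q_i/2)\,ds+\sum_k\int_0^t\sigma_{ik}\,dB_k$, so that
$X_i(t)=X_i(0)e^{G_i(t)}$. Put $\delta=\min(1,\gamma_0/6)$ and
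$H=e^{\delta V}$. For $\sum_i|v_i|\le\delta^2$, It\^o's formula bounds the drift
of $H(X(t))e^{v\cdot G(t)}$ by this process times
$\delta\mathcal LV+3\delta^2\omega$. By (D), this factor is bounded above, and
outside a compact set it is at most $-\alpha$, where
$\alpha=\delta\gamma_0/2$. So solutions do not explode, and
$e^{-Ct}H(X(t))e^{v\cdot G(t)}$ is a supermartingale. Taking $v=0$, and then
$\pm\delta^2$ times the unit vectors, we get
\begin{gather*}
  \EE_xH(X(1))\le e^{-\alpha}H(x)+C,\qquad
  \EE_x\bigl[e^{\delta^2|G(1)|}H(X(1))\bigr]\le CH(x),\\
  \PP_x\Bigl(\sup_{t\le1}|G(t)|>u\Bigr)\le CH(x)e^{-\delta^2u}.
\end{gather*}
Let $Z_t=(X(t),G(t)-G(t-1))$ for $t\ge1$, let $Z_0=(X(0),0)$, and put
$g(x,y)=y$. Local Lipschitz continuity and non-explosion give (H1). We have
$e^{\eta u}\le1+\eta e^u$ for $0<\eta<1$. So (H2) holds with
$\gamma=\eta\delta^2/2$, $W(x,y)=H(x)e^{\gamma|y|}$ and
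$\rho=e^{-\alpha}+\eta C$, for small $\eta$.

\emph{The rates.} Let $\mu$ be invariant for the chain, with $x$-marginal
$\nu$, and let $(P_t)$ be the semigroup of the diffusion. Then
$\bar\nu=\int_0^1\nu P_t\,dt$ is invariant for $(P_t)$ and gives the same mass
to each open face. Since $\mathcal LV\le C-\gamma_0\omega$ and $\nu(V)<\infty$,
we have $\bar\nu(\omega)<\infty$. Hence $\mu(g_i)=\bar\nu(f_i-q_i/2)$.
Conversely, a stationary diffusion gives a stationary chain with the same
rates.

\emph{Continuous time.} The third estimate extends \eqref{eq:tail} to all real
times, with other constants. With Borel--Cantelli it also extends the limits of
$t^{-1}\log X_j(t)$. For bounded continuous $\varphi$, the strong law for
martingales shows that
\[
  \frac1T\int_0^T\varphi(X(s))\,ds-\frac1T\sum_{t<T}\int_0^1P_s\varphi(X(t))\,ds\to0
  \quad\text{a.s.}
\]
So the limit points of the occupation measures are the measures $\bar\nu$ that
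come from limit points of $\Pi_T$. The interior ones satisfy the tail bound, by
invariance and Fatou's lemma as before.\hfill$\square$

\paragraph{Use of AI tools.} This paper was written by Claude (Anthropic), a
large language model. None of its proofs relies on a computer calculation.

\end{document}
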